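\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\no}[1]{\lVert #1 \rVert}
\newcommand{\la}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the sparse Meyers estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sparse gradient bound of Meyers type due to Saari, Wang and Wei. It follows from Caccioppoli's inequality by one stopping time argument, whose level is chosen by the pigeonhole principle. The proof uses no auxiliary Dirichlet problems, no linearization and no Gehring lemma, and the coefficient need not be monotone. We also recover the bounds for linear equations with VMO and Dini coefficients.
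\end{abstract}

\maketitle

\section{Introduction}

Given $\theta\in(0,1)$, a family $\cP$ of cubes in $\rn$ is called $(1-\theta)$-sparse if one can choose pairwise disjoint measurable sets $E_P\subset P$ with $|E_P|\ge(1-\theta)|P|$. Write $\la{h}_{E,p}$ for the $L^p$ average of $|h|$ over $E$. A sparse bound for a function $h$ in terms of a datum $F$ provides, for each test function $g\ge0$, a sparse family such that
\[
\int |h|g\,dx\le C\sum_{P\in\cP}|P|\la{F}_{3P,p}\la{g}_{P,q'}.
\]
One such bound yields a whole range of unweighted and weighted norm inequalities.

The method goes back to Lerner's work on singular integrals \cite{Le13,Le16}, and the bilinear formulation to Bernicot, Frey and Petermichl \cite{BFP}. Saari, Wang and Wei \cite{SWW} brought it to the equation
\begin{equation}\label{eq}
\dive a(x,\nabla u)=\dive F+f\quad\text{in }\Omega,\qquad u\in W^{1,2}_0(\Omega).
\end{equation}
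Their first main theorem is a sparse form of the higher integrability estimate of Meyers \cite{Me,ME}. The aim of this note is a simpler proof of it, in the following slightly stronger version. The notation is explained in Section \ref{s:prelim}.

\begin{theorem}\label{main}
Let $0<\lambda\le\Lambda<\infty$, let $\Omega$ be a Lipschitz domain contained in a cube $Q_0$, and put $s=\max(1,2_*)$, where $2_*=2n/(n+2)$. There is an exponent $q=q(n,\lambda,\Lambda,\Omega)>2$ with the following property.

Assume that
\begin{equation}\label{structure}
a(x,\xi)\cdot\xi\ge\lambda|\xi|^2,\qquad |a(x,\xi)|\le\Lambda|\xi|,
\end{equation}
and that $u$ solves \eqref{eq} with $F\in L^2(\Omega;\rn)$ and $f\in L^s(\Omega)$. Then for every $\theta\in(0,1)$ and every non-negative $g\in L^\infty(Q_0)$ there is a $(1-\theta)$-sparse family $\cP\subset\cD(Q_0)$ such that
\[
\int_\Omega|\nabla u|g\,dx\le C\sum_{P\in\cP}|P|\bigl(\la{F}_{3P,2}+\ell(P)\la{f}_{3P,s}\bigr)\la{g}_{P,q'},
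\]
where $C=C(n,\lambda,\Lambda,\Omega,\theta)$.
\end{theorem}

All cubes of $\cP$ satisfy $3P\subset3Q_0$. In \cite[Theorem 1.1]{SWW} the data are more integrable, and $a(x,\cdot)$ is continuously differentiable, Lipschitz, strongly monotone and zero at the origin, which implies \eqref{structure}. The average of $f$ there has exponent $2_*$, which equals $s$ for $n\ge2$. For $n=1$ that exponent has to be corrected to $s=1$; see Remark \ref{line}. The general theorem of \cite{SWW} admits $f\ne0$ only when $2_*>1$, whereas our argument covers the plane as well.

For completeness we also derive the two linear results, \cite[Theorems 1.2 and 1.4]{SWW}. Unlike Theorem \ref{main}, they rely on published regularity estimates, as they do in \cite{SWW}. In both statements $n\ge2$, $\Omega\subset Q_0$ is a $C^2$ domain, $a(x,\xi)=A(x)\xi$ satisfies \eqref{structure}, $u$ solves \eqref{eq} with $f=0$, and $\theta$ and $g$ are as above.

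\begin{theorem}\label{vmo}
If $A$ has vanishing mean oscillation, $q\in(2,\infty)$ and $F\in L^2(\Omega;\rn)$, then there is a $(1-\theta)$-sparse family $\cP\subset\cD(Q_0)$ with
\[
\int_\Omega|\nabla u|g\,dx\le C(n,A,q,\Omega,\theta)\sum_{P\in\cP}|P|\la{F}_{3P,q'}\la{g}_{P,q'}.
\]
\end{theorem}

\begin{theorem}\label{dini}
Let $A$ have Dini mean oscillation in $\Omega$, with a modulus satisfying $\omega_A(r)\le c|\log r|^{-2}$ for $0<r<1/2$. If $F\in L^p(\Omega;\rn)$ for some $p>1$, then there is a $(1-\theta)$-sparse family $\cP\subset\cD(Q_0)$ with
\[
\int_\Omega|\nabla u|g\,dx\le C\sum_{P\in\cP}|P|\la{F}_{3P,1}\la{g}_{P,1},
\]
where $C$ depends on $n,\lambda,\Lambda,\Omega,\theta$ and the Dini data of $A$.
\end{theorem}

We now compare the two proofs of Theorem \ref{main}. In \cite{SWW} the equation is solved anew around every stopping cube. The difference of two such solutions satisfies a linearized equation, and Gehring's lemma \cite{Ge,GM} gives its higher integrability. The iteration leaves a remainder, which is controlled by a fractional maximal function. General principles such as that of Lerner, Lorist and Ombrosi \cite[Theorem 3.4]{LLO} can replace the iteration, but they would take the local solutions and their higher integrability as input. The passage from weighted to sparse bounds described in \cite{LL} would need a weighted Meyers estimate as input.

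We work with the single function $h=|\nabla u|$. In a cube $Q$, let $H$ be the maximal function of the $L^s$ averages of $h$, and let $\mu$ be the $L^s$ average of $h$ over $3Q$ plus the averages of the data. Caccioppoli's inequality and the maximal theorem give $\int H^2\,dx\le C\mu^2|Q|$. Hence
\[
t^2|\{H>t\}|\le\frac{C}{\log K}\,\mu^2|Q|\qquad\text{for some }t\in[\mu,K\mu].
\]
We stop at this level, with $K$ large. The constant stays small when the exponent $2$ is raised to $q=2+1/\log K$. As a result, the contribution of $h$ to the sparse form is halved from each generation of cubes to the next, and only the data remain. Higher integrability is a consequence of this argument and is not used in it.

The ingredients have well-known sources. The Caccioppoli step is that of \cite{ME,GM}. Stopping on tripled cubes and applying H\"older's inequality over the stopping cubes follow \cite{Le16,LLO,SWW}. The pigeonhole choice of a level is borrowed from Lipschitz truncation \cite{AF,DMS}. Splitting into a regular part and a small part, and then absorbing, is the idea of Caffarelli and Peral \cite{CP}; see also \cite{Sh}. Bounded test functions for $L^1$ data come from Boccardo and Gallou\"et \cite{BG}. Our contribution is their combination in Theorem \ref{general}. The proof of Theorem \ref{main} is complete at the end of Section \ref{s:nonlinear}.

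\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Cubes are half-open and parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $\gamma Q$ is the concentric cube of side length $\gamma\ell(Q)$. The family $\cD(Q)$ consists of $Q$ and all cubes obtained from it by repeated bisection. Note that
\begin{equation}\label{geometry}
3P\subset2Q\qquad\text{if }P\in\cD(Q)\text{ and }P\ne Q.
\end{equation}
We write $q'=q/(q-1)$ and, for $s>0$,
\[
\la{h}_{E,s}=\Bigl(\frac1{|E|}\int_E|h|^s\,dx\Bigr)^{1/s},\qquad M_sh(x)=\sup_{Q\ni x}\la{h}_{Q,s}.
\]
By the Hardy--Littlewood theorem, $M_s$ is of weak type $(s,s)$ and is bounded on $L^r(\rn)$ for $r>s$. Functions on $\Omega$ are extended by zero.

\subsection{Solutions}
The coefficient $a(x,\xi)$ is measurable in $x$ and continuous in $\xi$. Equation \eqref{eq} means that
\begin{equation}\label{weak}
\int_\Omega a(x,\nabla u)\cdot\nabla\psi\,dx=\int_\Omega F\cdot\nabla\psi\,dx-\int_\Omega f\psi\,dx
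\end{equation}
for all $\psi\in C_c^\infty(\Omega)$; the sign of $f$ plays no role. For data as in Theorem \ref{main}, approximation extends \eqref{weak} to all $\psi\in W^{1,2}_0(\Omega)$ if $n\ge3$, and to all bounded $\psi\in W^{1,2}_0(\Omega)$ if $n\le2$.

A bounded Lipschitz domain has a constant $\kappa>0$ such that $|Q\setminus\Omega|\ge\kappa|Q|$ for every cube $Q$ centred outside $\Omega$. This is the only property of $\Omega$ needed for Theorem \ref{main}. It enters through the usual boundary version of the Sobolev--Poincar\'e inequality.

\begin{lemma}\label{poincare}
Let $0<\gamma<1$ and $1\le p_0\le p_1<\infty$ with $1/p_0-1/p_1\le1/n$. Let $v\in W^{1,2}_0(\Omega)$ and let $R$ be a cube. Let $c$ be the mean of $v$ over $R$ if $\gamma R\subset\Omega$, and let $c=0$ otherwise. Then
\[
\la{v-c}_{R,p_1}\le C(n,p_0,p_1,\gamma,\kappa)\,\ell(R)\la{\nabla v}_{R,p_0},
\]
and $\eta(v-c)\in W^{1,2}_0(\Omega)$ for every smooth $\eta$ supported in $\gamma R$.
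\end{lemma}

\begin{proof}
With the mean $v_R$ in place of $c$, this is the Sobolev--Poincar\'e inequality. If $\gamma R\not\subset\Omega$, then $R$ contains a cube of side length $(1-\gamma)\ell(R)$ centred outside $\Omega$. So $v$ vanishes on a fixed proportion of $R$, and $|v_R|\le C\la{v-v_R}_{R,p_1}$. The last claim is clear in both cases.
\end{proof}

\section{A general result}\label{s:general}

No differential equation appears in this section.

\begin{theorem}[Sparse Gehring lemma]\label{general}
Let $1\le s<r<\infty$ and $N\ge1$. There are $q>r$ and $\varepsilon\in(0,1]$, depending only on $n,s,r,N$, with the following property.

Let $h\in L^s(3Q_0)$ be non-negative, let $\phi_P\ge0$ be numbers indexed by $P\in\cD(Q_0)$, and put
\[
m_P=\la{h}_{3P,s},\qquad\mu_P=m_P+\phi_P.
\]
Assume that $m_{Q_0}\le N\phi_{Q_0}$ and that for each $P\in\cD(Q_0)$ there are functions $h_1,h_2\ge0$ with
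\begin{equation}\label{hyp}
h\le h_1+h_2\ \text{ on }2P,\qquad\la{h_1}_{2P,r}\le N\mu_P,\qquad\la{h_2}_{2P,s}\le\varepsilon\mu_P.
\end{equation}
Then for every $\theta\in(0,1)$ and every non-negative $g\in L^\infty(Q_0)$ there is a $(1-\theta)$-sparse family $\cP\subset\cD(Q_0)$ such that
\[
\int_{Q_0}hg\,dx\le C(n,s,r,N,\theta)\sum_{P\in\cP}|P|\phi_P\la{g}_{P,q'}.
\]
\end{theorem}

For $h_1=h$ and $h_2=0$, condition \eqref{hyp} is a weak reverse H\"older inequality with an error term. This case suffices for Theorem \ref{main} when $n\ge3$ or $f=0$. We keep the notation of the theorem and first treat a single cube.

\begin{lemma}\label{step}
There are $K>1$, $q>r$ and $\varepsilon\in(0,1]$, depending only on $n,s,r,N$, such that every $Q\in\cD(Q_0)$ satisfying \eqref{hyp} has a family $\cP(Q)\subset\cD(Q)$ of disjoint cubes with
\begin{enumerate}
\item[(i)] $\sum_{P\in\cP(Q)}|P|\le\frac12|Q|$,
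\item[(ii)] $h\le K\mu_Q$ almost everywhere on $Q\setminus\bigcup\cP(Q)$,
\item[(iii)] $\sum_{P\in\cP(Q)}|P|m_P^q\le2^{-q}|Q|\mu_Q^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu_Q$. If $\mu=0$, the empty family will do, so let $\mu>0$. For a number $K\ge e$ to be fixed below, put
\[
\delta=1/\log K,\qquad q=r+\delta,\qquad\varepsilon=K^{1-r/s}.
\]
Let $H=\sup1_Pm_P$, the supremum being over $P\in\cD(Q)\setminus\{Q\}$. By \eqref{geometry}, we have $H\le M_s(1_{2Q}h_1)+M_s(1_{2Q}h_2)$. The $L^r$ bound for the first term and the weak type bound for the second give
\begin{align*}
\int_\mu^{K\mu}t^r|\{H>t\}|\,\frac{dt}t
&\le C\int_{2Q}h_1^r\,dx+C(K\mu)^{r-s}\int_{2Q}h_2^s\,dx\\
&\le B\mu^r|Q|.
\end{align*}
Here $B=B(n,s,r,N)$ does not depend on $K$, because $K^{r-s}\varepsilon^s=1$. Since $\int_\mu^{K\mu}dt/t=1/\delta$, there is a level $t\in[\mu,K\mu]$ with
\begin{equation}\label{level}
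t^r|\{H>t\}|\le\delta B\mu^r|Q|.
\end{equation}
We fix $K$ so large that $e\delta B\le2^{-(n+1)(r+1)}$.

Let $\cP(Q)$ consist of the maximal cubes $P\in\cD(Q)$ with $m_P>t$. As $m_Q\le t$, they are proper subcubes, and their union is $\{H>t\}$. Thus (i) follows from \eqref{level} and $t\ge\mu$, and (ii) from the Lebesgue differentiation theorem. Comparing $P\in\cP(Q)$ with its parent gives $m_P\le2^nt$. Since $t^\delta\le(K\mu)^\delta=e\mu^\delta$ and $q\le r+1$,
\[
\sum_{P\in\cP(Q)}|P|m_P^q\le2^{nq}t^\delta\,t^r|\{H>t\}|\le2^{nq}e\delta B\,\mu^q|Q|\le2^{-q}\mu^q|Q|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\cS_0=\{Q_0\}$ and $\cS_{j+1}=\bigcup_{Q\in\cS_j}\cP(Q)$, and let
\[
\alpha_j=\sum_{Q\in\cS_j}|Q|\mu_Q\la{g}_{Q,q'},\qquad\beta_j=\sum_{Q\in\cS_j}|Q|\phi_Q\la{g}_{Q,q'}.
\]
By (i), the sets $Q\setminus\bigcup\cP(Q)$ with $Q\in\bigcup_j\cS_j$ cover almost all of $Q_0$. Hence (ii) gives $\int_{Q_0}hg\,dx\le K\sum_j\alpha_j$. By H\"older's inequality and (iii),
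\begin{align*}
\sum_{P\in\cP(Q)}|P|m_P\la{g}_{P,q'}
&\le\Bigl(\sum_{P\in\cP(Q)}|P|m_P^q\Bigr)^{1/q}\Bigl(\int_Qg^{q'}\,dx\Bigr)^{1/q'}\\
&\le\tfrac12|Q|\mu_Q\la{g}_{Q,q'}.
\end{align*}
Summing over $Q\in\cS_j$ gives $\alpha_{j+1}\le\frac12\alpha_j+\beta_{j+1}$. Also $\alpha_0\le(N+1)\beta_0$. Therefore $\alpha_j\le(N+1)\sum_{i\le j}2^{i-j}\beta_i$, and
\[
\int_{Q_0}hg\,dx\le2K(N+1)\sum_{j\ge0}\beta_j.
\]

The required sparseness is obtained by the standard device of skipping generations. Take an integer $J$ with $2^{-J}\le\theta$ and a residue class $I$ modulo $J$ with $\sum_j\beta_j\le J\sum_{j\in I}\beta_j$. Let $\cP=\bigcup_{j\in I}\cS_j$. The sets $E_P=P\setminus\bigcup\cS_{j+J}$, where $P\in\cS_j$ and $j\in I$, are disjoint, and $|E_P|\ge(1-\theta)|P|$ by (i).
\end{proof}

The next corollary is not needed for Theorem \ref{main}. It is the form of the result suited to comparison arguments.

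\begin{corollary}\label{comparison}
Let $1\le s<r<\infty$ and $N\ge1$. Let $V$ be a vector field on $3Q_0$ and let $d_P\ge0$ be numbers with $\la{V}_{3Q_0,s}\le d_{Q_0}$. Assume that for every $P\in\cD(Q_0)$ there is a field $V_P$ with
\[
\la{V-V_P}_{3P,s}\le d_P,\qquad\la{V_P}_{2P,r}\le N\la{V_P}_{3P,s}.
\]
Then the conclusion of Theorem \ref{general} holds for $h=|V|$, with $d_P$ in place of $\phi_P$.
\end{corollary}

\begin{proof}
Take $h_1=|V_P|$, $h_2=|V-V_P|$ and $\phi_P=2^nd_P/\varepsilon$.
\end{proof}

\section{Applications}

\subsection{Nonlinear equations}\label{s:nonlinear}
Under the hypotheses of Theorem \ref{main}, let $h=|\nabla u|$ and $m_P=\la{h}_{3P,s}$. Constants in this subsection depend only on $n,\lambda,\Lambda,\kappa$.

Given $P\in\cD(Q_0)$, choose a smooth $\eta$ supported in $\frac52P$ with $1_{2P}\le\eta\le1$ and $|\nabla\eta|\le C/\ell(P)$. Let $w=u-c$, with $c$ as in Lemma \ref{poincare} for $R=3P$ and $\gamma=5/6$, and put $Y=\no{w\nabla\eta}_{L^2}$. That lemma gives
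\begin{equation}\label{Y}
\la{w}_{3P,2}\le C\ell(P)m_P,\qquad Y\le C|P|^{1/2}m_P.
\end{equation}
If $P=Q_0$, then $c=0$ and $\eta=1$ on $\Omega$, so $Y=0$.

\begin{proof}[Proof of Theorem \ref{main} for $n\ge3$]
Put
\[
\phi_P=\la{F}_{3P,2}+\ell(P)\la{f}_{3P,s},\qquad X=\no{\eta h}_{L^2}.
\]
The function $\psi=\eta^2w$ satisfies $\no{\nabla\psi}_{L^2}\le X+2Y$. Insert it in \eqref{weak}. Using \eqref{structure} on the left, and H\"older's and Sobolev's inequalities on the right, we obtain
\[
\lambda X^2-2\Lambda XY\le C\bigl(\no{F}_{L^2(3P)}+\no{f}_{L^{2_*}(3P)}\bigr)\no{\nabla\psi}_{L^2}\le C|P|^{1/2}\phi_P(X+2Y).
\]
Hence $X\le C(Y+|P|^{1/2}\phi_P)$. By \eqref{Y}, this gives $\la{h}_{2P,2}\le N(m_P+\phi_P)$ for a constant $N$. For $P=Q_0$ we have $Y=0$, so it also gives $m_{Q_0}\le N\phi_{Q_0}$. Now apply Theorem \ref{general} with $r=2$, $h_1=h$ and $h_2=0$.
\end{proof}

If $f=0$, this proof works in every dimension. For $n\le2$ we have $s=1$, and a general $f$ calls for a bounded test function.

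\begin{proof}[Proof of Theorem \ref{main} for $n\le2$]
For $L\ge1$ to be chosen, put
\[
\phi_P=\la{F}_{3P,2}+L\ell(P)\la{f}_{3P,1},\qquad\mu_P=m_P+\phi_P.
\]
If $\mu_P=0$, there is nothing to check for $P$. Otherwise let
\[
k=L\ell(P)\mu_P,\qquad\rho=1+|w|/k,\qquad h_1=h/\rho,\qquad h_2=h_1|w|/k,
\]
so that $h=h_1+h_2$. Put $X=\no{\eta h_1}_{L^2}$ and $\psi=\eta^2w/\rho$. Then $|\psi|\le k$ and $\nabla(w/\rho)=\rho^{-2}\nabla u$, whence $\no{\nabla\psi}_{L^2}\le X+2Y$. Since $k\no{f}_{L^1(3P)}\le3^n|P|\mu_P\phi_P$, testing with $\psi$ gives
\[
\lambda X^2-2\Lambda XY\le C|P|^{1/2}\phi_P(X+2Y)+3^n|P|\mu_P\phi_P.
\]
Thus $X^2\le C(Y^2+|P|\mu_P\phi_P)$. By \eqref{Y} and the Cauchy--Schwarz inequality,
\[
\la{h_1}_{2P,2}\le C\mu_P,\qquad
\la{h_2}_{2P,1}\le\frac{\la{w}_{2P,2}}k\la{h_1}_{2P,2}\le\frac CL\la{h_1}_{2P,2}.
\]
For $P=Q_0$ we have $Y=0$, so $m_{Q_0}^2\le C\la{h_1}_{2Q_0,2}^2\le C\mu_{Q_0}\phi_{Q_0}$, and hence $m_{Q_0}\le C\phi_{Q_0}$.

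None of these constants depends on $L$. We therefore fix $N$ first, take the $\varepsilon$ of Theorem \ref{general} for $s=1$ and $r=2$, and then choose $L$ so large that \eqref{hyp} holds. Theorem \ref{general} completes the proof.
\end{proof}

\begin{remark}\label{line}
For $n=1$ the estimate is false with the exponent $2_*=2/3$ on $f$. Let $\Omega=(0,1)$, $g=1$ and $u''=f=|I|^{-1}1_I$, where $I$ is a short interval centred at $1/2$. Then $\int|u'|\,dx\to1/2$ as $|I|\to0$. But $\ell(P)\la{f}_{3P,2/3}\le C|I|^{1/2}|x-1/2|^{-1/2}$ for all $x\in P$, so every sparse sum is $O(|I|^{1/2})$.
\end{remark}

\begin{remark}
The abstract result \cite[Theorem 3.3]{SWW}, apart from the explicit value of its constant, follows from Corollary \ref{comparison}. Let $s$ and $r$ be the admissible lower and upper exponents of that paper, and take $V=\nabla u$ and $V_P=\nabla u-\nabla u_P$, where $u_P$ is its local solution. The lower exponent bounds $\la{V-V_P}_{3P,s}$ by the data, and $u_{Q_0}=u$. The upper exponent gives the reverse H\"older inequality for $V_P$ once $2P$ is cut into $4^n$ equal cubes.
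\end{remark}

\subsection{Linear equations}
We quote one result, due to Di Fazio \cite{DF} and, without symmetry of $A$, to Auscher and Qafsaoui \cite{AQ}. If $\Omega$ is a bounded $C^2$ domain, $A$ is elliptic with vanishing mean oscillation and $1<p<\infty$, then for each $G\in L^p(\Omega;\rn)$ the equation $\dive A\nabla z=\dive G$ has exactly one solution $z\in W^{1,p}_0(\Omega)$, and $TG:=\nabla z$ satisfies
\begin{equation}\label{Lp}
\no{TG}_{L^p}\le C(n,p,A,\Omega)\no{G}_{L^p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{vmo}]
We use Corollary \ref{comparison} with $s=q'$, $r=q$, $V=TF$ and $V_P=\nabla v=T(1_{\Omega\setminus3P}F)$. By \eqref{Lp} we may take $d_P=C\la{F}_{3P,q'}$. It remains to check the reverse H\"older inequality for $\nabla v$.

Let $2\le\sigma<\tau\le3$, $1<p<n$ and $p^*=np/(n-p)$. Take a smooth $\eta$ that equals $1$ on $\sigma P$, is supported in $\frac{\sigma+\tau}2P$ and satisfies $|\nabla\eta|\le C/\ell(P)$. Let $w=v-c$, with $c$ as in Lemma \ref{poincare} for $R=\tau P$ and $\gamma=(\sigma+\tau)/(2\tau)$. Since $\dive A\nabla v=0$ in the interior of $\Omega\cap3P$,
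\[
\dive A\nabla(\eta w)=\dive(wA\nabla\eta)+A\nabla v\cdot\nabla\eta\quad\text{in }\Omega.
\]
Write the last term as the Laplacian of its Newtonian potential. Then \eqref{Lp}, the Hardy--Littlewood--Sobolev inequality and Lemma \ref{poincare} give
\[
\no{\nabla(\eta w)}_{L^{p^*}}\le\frac C{\ell(P)}\bigl(\no{w}_{L^{p^*}(\tau P)}+\no{\nabla v}_{L^p(\tau P)}\bigr)\le\frac C{\ell(P)}\no{\nabla v}_{L^p(\tau P)}.
\]
Thus $\la{\nabla v}_{\sigma P,p^*}\le C\la{\nabla v}_{\tau P,p}$. Finitely many such steps, together with H\"older's inequality, yield $\la{\nabla v}_{2P,q}\le C\la{\nabla v}_{3P,q'}$. The corollary now gives the claimed bound, even with an exponent smaller than $q'$ on $g$.
\end{proof}

\section{Dini coefficients}

The endpoint in Theorem \ref{dini} is not covered by Theorem \ref{general}. We deduce it by Lerner's iteration \cite{Le16} and claim no new idea here. The input consists of the two estimates of Dong, Escauriaza and Kim that are also used in \cite{SWW}. Under the hypotheses of Theorem \ref{dini}, for $G\in L^2(\Omega;\rn)$, $t>0$ and any cube $P$,
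\begin{gather}
|\{|TG|>t\}|\le Ct^{-1}\no{G}_{L^1},\label{weak11}\\
\no{TG}_{L^\infty(P)}\le C\la{TG}_{3P,1/2}\qquad\text{if }G=0\text{ on }3P.\label{bounded}
\end{gather}
The first is \cite[Theorem 1.9]{DEK}. The second is the local gradient bound of \cite[Lemma 2.11]{DEK}, with the exponent on the right lowered by \cite[Appendix B]{BCF}. Since $A$ is uniformly continuous, \eqref{Lp} extends both estimates to $G\in L^p$ with $p>1$, and $\nabla u=TF$ by uniqueness.

\begin{proof}[Proof of Theorem \ref{dini}]
For $Q\in\cD(Q_0)$ let $h_Q=|T(1_{3Q}F)|$. Integrating \eqref{weak11} gives $\la{h_Q}_{3Q,1/2}\le C\la{F}_{3Q,1}$. Fix $Q$, and let $\cP(Q)$ consist of the maximal cubes $P\in\cD(Q)$ with
\[
b_P:=\la{h_Q}_{3P,1/2}+\la{F}_{3P,1}>K\la{F}_{3Q,1}.
\]
For $K$ large, the weak type bounds for $M_{1/2}$ and $M_1$ show that these cubes have total measure at most $\theta|Q|$. Outside them, $h_Q\le K\la{F}_{3Q,1}$ almost everywhere in $Q$. For $P\in\cP(Q)$, maximality gives $b_P\le4^nK\la{F}_{3Q,1}$, so by \eqref{bounded}
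\[
\no{T(1_{3Q\setminus3P}F)}_{L^\infty(P)}\le C\la{h_Q+h_P}_{3P,1/2}\le Cb_P\le C\la{F}_{3Q,1}.
\]
Consequently $1_Qh_Q\le C\la{F}_{3Q,1}1_Q+\sum_{P\in\cP(Q)}1_Ph_P$ almost everywhere.

Iterate this inequality, starting from $h_{Q_0}=|\nabla u|$. The selected cubes form a $(1-\theta)$-sparse family $\cP$, and almost every point lies in only finitely many of them. Hence $|\nabla u|\le C\sum_{P\in\cP}\la{F}_{3P,1}1_P$ almost everywhere. Multiply by $g$ and integrate.
\end{proof}

\end{document}
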